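\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\def\k{\kappa}\def\e{\varepsilon}\def\d{\delta}
\def\E{\mathbb{E}}\def\P{\mathbb{P}}\def\Z{\mathbb{Z}}
\def\one{\mathbf{1}}
\def\law{\overset{\mathcal L}{\longrightarrow}}
\newcommand{\pf}[1][]{\medskip\noindent{\bf Proof#1.} }
\def\qed{\hfill$\Box$\medskip}

\title{Stable laws and almost sure asymptotics for a Lorentz gas in a drifted random potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the finite horizon periodic Lorentz gas with a Gaussian thermostat, in a weak layered random electric field. The motion is deterministic. We prove that its hitting times obey the limit laws of Kesten, Kozlov and Spitzer for every exponent $0<\k\le2$. For $\k<1$ we also obtain an integral test for their upper functions and an iterated logarithm law for their lower limits.
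\end{abstract}

\section{Introduction}

Diffusions in random potentials are meant to describe a particle driven through a disordered medium, with a Brownian noise standing in for the collisions. In this paper the collisions are kept and there is no noise.

Place in the plane a $\Z^2$-periodic, locally finite family of disjoint compact convex scatterers, with $C^3$ boundaries of positive curvature. We assume that the horizon is finite: every long enough segment meets the interior of a scatterer. Fix a smooth compactly supported function $\psi$ with $\sum_{k\in\Z}\psi(\cdot-k)=1$. To a bounded sequence $\xi=(\xi_k)_{k\in\Z}$ we attach the potential
\[
V(s):=\sum_{k\in\Z}\xi_k\Big(\int_{-\infty}^{s-k}\psi-\one_{\{k\le0\}}\Big),
\]
so that $V(n)=\xi_1+\dots+\xi_n+O(1)$. A particle with position $q=(q_1,q_2)$ and unit velocity $p$ is reflected elastically by the scatterers, and between collisions it obeys
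\begin{equation}\label{ode}
\dot q=p,\qquad \dot p=\mathbf E-(\mathbf E\cdot p)\,p,\qquad \mathbf E(q):=(-V'(q_1),0).
\end{equation}
The term $(\mathbf E\cdot p)p$ is the Gaussian thermostat, which keeps the speed constant. For a small constant field, this is the model in which Chernov et al.\ (1993) derived Ohm's law.

We take the $\xi_k$ independent and identically distributed, with a law carried by no lattice $h\Z$, and we assume
\begin{equation}\label{hyp}
|\xi_0|\le\e_0,\qquad \E\,e^{\k\xi_0}=1\quad\text{for some }\k>0.
\end{equation}
Here $\e_0$ is a small constant that depends only on the scatterers and on $\psi$. Every $\k>0$ can occur, and \eqref{hyp} forces $\E\xi_0<0$. The initial state is drawn from the invariant measure restricted to a vertical strip (the law $\pi_0$ of Section 2). We write $\P$ for the joint law of the field and the initial state. Let $X_n$ be the first coordinate of the $n$-th collision, and
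\[
H(r):=\min\{n\ge0:\ X_n>r\}.
\]

For random walks in random environment, the limit laws of the hitting times are due to Kesten, Kozlov and Spitzer (1975). For the diffusion in the potential $W(x)-\k x/2$, with $W$ a Brownian motion, they are due to Kawazu and Tanaka (1997) and Hu, Shi and Yor (1999). The almost sure behaviour of the diffusion in the zero speed regime is as follows.

\medskip\noindent{\bf Theorem A} {\it (Devulder (2005)) Let $0<\k<1$, let $\widetilde H(r)$ be the hitting times of the diffusion, and let $a(\cdot)$ be positive and nondecreasing. Almost surely, $\limsup \widetilde H(r)/[ra(r)]^{1/\k}$ is $0$ or $\infty$ according as $\sum 1/(na(n))$ converges or diverges, and $\liminf \widetilde H(r)\,r^{-1/\k}(\log\log r)^{1/\k-1}$ is a positive finite constant.}

\medskip
We show that all these laws hold for the mechanical particle. Given $c_0>0$ and $0<\k<2$, let $\Xi_\k$ be the stable variable with L\'evy measure $c_0\k y^{-\k-1}dy$ on $(0,\infty)$. Its jumps are not compensated if $\k<1$, those below $1$ are compensated if $\k=1$, and it is centred if $\k>1$.

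\begin{theo}\label{T1}
Assume \eqref{hyp} with $0<\k\le2$. There are constants $c_0\in(0,\infty)$ and, if $\k>1$, $v\in(0,\infty)$ such that under $\P$, as $r\to\infty$,
\begin{align*}
H(r)/r^{1/\k}&\law\Xi_\k, &&0<\k<1,\\
(H(r)-A_r)/r&\law\Xi_1, &&\k=1,\\
(H(r)-r/v)/r^{1/\k}&\law\Xi_\k, &&1<\k<2,\\
(H(r)-r/v)/\sqrt{c_0\,r\log r}&\law\mathcal N(0,1), &&\k=2,
\end{align*}
where $A_r$ is deterministic and $A_r\sim c_0\,r\log r$.
\end{theo}

\begin{theo}\label{T2}
Assume \eqref{hyp} with $0<\k<1$. For every positive nondecreasing $a(\cdot)$, $\P$-almost surely,
\begin{equation}\label{test}
\limsup_{r\to\infty}\frac{H(r)}{[ra(r)]^{1/\k}}=
\begin{cases}0&\text{if }\sum_n\frac1{na(n)}<\infty,\\[1mm] \infty&\text{if }\sum_n\frac1{na(n)}=\infty.\end{cases}
\end{equation}
Moreover, with the constant $c_0$ of Theorem \ref{T1}, $\P$-almost surely,
\begin{equation}\label{lil}
\liminf_{r\to\infty}\frac{H(r)}{r^{1/\k}(\log\log r)^{1-1/\k}}=\k(1-\k)^{1/\k-1}\big(c_0\Gamma(1-\k)\big)^{1/\k}.
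\end{equation}
\end{theo}

For $\k<1$, Theorem \ref{T1} and the backtracking bound \eqref{back} show that $X_n/n^\k$ converges to the Mittag-Leffler variable $\Xi_\k^{-\k}$. The field has to be weak, time is counted in collisions, and we have no closed formula for $c_0$ or $v$.

Billiards under weak periodic forces were studied by Chernov (2001) and Demers and Zhang (2013). For non-periodic scatterers and no field, recurrence and mixing properties are proved in Cristadoro, Lenci and Seri (2010) and Canestrari and Lenci (2026); see also the survey of Demers and Liverani (2026). Radons (1996) observed that quenched disorder suppresses diffusion in chaotic interval maps. Deterministic walks in random environment driven by expanding maps were studied by Aimino and Liverani (2020) and by Dolgopyat and Karagulyan (2020). The latter prove central limit theorems in a ballistic regime, and name the Lorentz gas in a random field as a goal. We know of no published stable limit law or L\'evy class result for that model.

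The main difficulty is that the particle has no Markov property, while we need the time it spends in a valley of depth $h$ up to an error $o(e^h)$. Our starting point is that the dynamics preserves an explicit infinite measure. Its flux between two cells plays the part of an effective conductance, and we bound it from below by a bisection argument (Lemma \ref{flux}). From this we get bounds on occupation times and an exponential law for escape times, valid for every weak field. Several ideas are borrowed. Standard pairs come from Chernov and Dolgopyat (2009), and the growth and holonomy arguments of Section 4 adapt those in Chernov and Markarian (2006). The reduction to deep valleys follows Enriquez, Sabot and Zindy (2009). The comparison of hitting and return times follows Hirata, Saussol and Vaienti (1999). The Borel--Cantelli scheme for \eqref{lil} is the one in Devulder (2005).

Section 2 contains the estimates we need. They rest on Lemma \ref{main}, which gathers all the hyperbolic theory and is proved in Section 4. The theorems are proved in Section 3. The letters $c,C$ stand for positive finite constants that may change from line to line. For deterministic $\xi$ they depend only on the scatterers and $\psi$; for random $\xi$ they may also depend on its law.

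\section{Technical estimates}

Fix an integer $D$ larger than the horizon plus twice the largest diameter of a scatterer. We identify points of the plane that differ by $(0,5D)$, which does not affect $X_n$. Mark one point in each scatterer, periodically. A collision is described by the arclength $s$ on a scatterer and the angle $\varphi\in[-\frac\pi2,\frac\pi2]$ of the outgoing velocity with the normal. For $x\in\Z$, the \emph{cell} $M_x$ is the set of collisions with scatterers whose mark has first coordinate in $[Dx,Dx+D)$.

Let $T$ be the collision map on $M=\bigcup M_x$, let $z_n=T^nz_0$, and define $x_n$ by $z_n\in M_{x_n}$. Then $|x_{n+1}-x_n|\le1$ and $X_n=Dx_n+O(1)$. An \emph{itinerary event} is an event determined by $(x_n)_{n\ge0}$. We put
\[
\tau_b:=\min\{n\ge0:x_n=b\},\qquad N_x^b:=\#\{n<\tau_b:x_n=x\},\qquad N_x:=\#\{n\ge0:x_n=x\}.
\]

On $\{|p|=1\}$ the vector field \eqref{ode} has divergence $-\mathbf E\cdot p$. Hence the flow preserves $e^{-V(q_1)}dq\,dp$, and $T$ preserves
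\[
d\pi:=e^{-V(q_1)}\cos\varphi\,ds\,d\varphi .
\]
The time reversal $(s,\varphi)\mapsto(s,-\varphi)$ preserves $\pi$ and conjugates $T$ to $T^{-1}$. Let $\pi_x:=\pi(\cdot\,|M_x)$. Define $S_0=0$ and $S_{x+1}-S_x=\xi_{Dx+1}+\dots+\xi_{Dx+D}$. Shifting $\xi$ by $Dx$ turns $V$ into $V(Dx+\cdot)-S_x$, and $ce^{-S_x}\le\pi(M_x)\le Ce^{-S_x}$. Finite pieces of orbit without tangential collisions depend continuously on the initial point and on $\xi$ (in the product topology).

For $a\neq b$, let $E_{a,b}$ be the set of $z\in M_b$ whose backward orbit meets $M_a$ before it returns to $M_b$. Let $E_{a,a}:=M_a$. The \emph{flux} is
\[
F(a,b):=\pi(E_{a,b}).
\]
Following an orbit back to $M_a$ and reversing time shows that $F(a,b)=F(b,a)$. Also $F(a,b)\le\pi(M_y)$ for every $y$ between $a$ and $b$.

In the next four lemmas $\xi$ is any deterministic sequence with $\sup|\xi_k|\le\e_0$.

\begin{lemma}\label{main}
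If $\e_0$ is small, there are an integer $n_0$ and, on each cell, a class of probability measures, called \emph{proper}, with the following properties. The constants do not depend on $\e_0$.
\begin{itemize}
\item[(a)] Almost every orbit leaves every finite union of cells. The measures $\pi_x$ are proper, and so is $\pi(\cdot\,|E_{a,x})$ if $F(a,x)>0$. If $\nu$ is proper on $M_x$ and $\pi_x(\tau_b<\infty)=1$, then the law of $z_{\tau_b}$ under $\nu$ is proper.
\item[(b)] If $\nu$ is proper on $M_x$ and $A$ is an itinerary event, then $\nu(A)\le C\pi_x(A)^{1/8}$.
\item[(c)] If $\nu$ is proper on $M_x$, $|y-x|\le1$, and $A\subset M_y$ is an itinerary event with $\pi_y(A)\ge\frac12$, then $\nu(z_j\in A\text{ for some }j\le n_0)\ge c$.
\item[(d)] Let $x\ne b$. Suppose that $t_y\ge1$ and $\pi_y(N_y^b\le t_y)\ge\frac12$ for all $y$ on the same side of $b$ as $x$. Then $\|N_x^b\|_{L^{10}(\nu)}\le C\sum_ye^{-c|x-y|}t_y$ for every proper $\nu$.
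\item[(e)] Suppose that $x_n\to+\infty$ $\pi$-a.e. Let $y\le x<b$ and let $\nu$ be proper on $M_y$. If $A'$ is determined by $(x_n)_{n\le\tau_x}$ and $A$ by $(x_{\tau_b+n})_{n\ge0}$, then
$|\nu(A'\cap A)-\nu(A')\pi_x(A)|\le Ce^{-c\sqrt{b-x}}$.
\end{itemize}
\end{lemma}

\pf See Section 4.\qed

For $\theta\in(0,1]$ put $R(a,b):=\big(\sum_ye^{\theta S_y}\big)^{1/\theta}$, where $y$ runs over the integers between $a$ and $b$, both included. The next lemma fixes $\theta$.

\begin{lemma}\label{flux}
There is $\theta\in(0,1]$ such that $F(a,b)\ge c/R(a,b)$ for all $a,b$.
\end{lemma}

\pf Let $a<b$. The function $y\mapsto\pi_y(\tau_b<\tau_a)$ is $0$ at $a$ and $1$ at $b$. So there is $x\in[a,b-1]$ with
\[
\pi_x(\tau_a<\tau_b)\ge\tfrac12,\qquad\pi_{x+1}(\tau_b<\tau_a)\ge\tfrac12 .
\]
By Lemma \ref{main}(a,c), a subset of $E_{a,x}$ of measure at least $cF(a,x)$ enters $M_{x+1}\cap\{\tau_b<\tau_a\}$ within $n_0$ steps. Send each point of this subset to $z_{\tau_b}$, which lies in $E_{a,b}$. On the way the orbit makes at most $n_0$ further visits to $M_a$, hence at most $n_0$ further visits to $E_{a,x}$. The map is therefore at most $(n_0+1)$-to-one, and it is piecewise measure preserving. This gives $F(a,b)\ge c_1F(a,x)$. Exchanging the roles of $a$ and $b$ gives $F(a,b)=F(b,a)\ge c_1F(x+1,b)$.

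Since $R(a,x)^\theta+R(x+1,b)^\theta=R(a,b)^\theta$, one of $R(a,x)$ and $R(x+1,b)$ is at most $2^{-1/\theta}R(a,b)$. Choose $\theta$ with $c_12^{1/\theta}\ge1$. The lemma follows by induction on $b-a$, starting from $F(a,a)\ge ce^{-S_a}$.\qed

\begin{lemma}\label{green}
For $x\ne b$ and every proper $\nu$,
\begin{equation}\label{G}
\|N_x^b\|_{L^{10}(\nu)}\le Ce^{-S_x}R(x,b).
\end{equation}
If $y$ lies strictly between $a$ and $b$, in either order, and $\nu$ is proper on $M_y$, then
\begin{equation}\label{ruin}
\nu(\tau_a<\tau_b)\le C\big(e^{-S_a}R(y,b)\big)^{1/16}.
\end{equation}
\end{lemma}

\pf The visits to $M_y$ made before $\tau_b$ from distinct points of $E_{b,y}$ are distinct, so $\int_{E_{b,y}}N_y^b\,d\pi\le\pi(M_y)$. Suppose that $\pi_y(N_y^b\ge t)\ge\frac12$. By Lemma \ref{main}(c), a fraction $c$ of $E_{b,y}$ enters $M_y\cap\{N_y^b\ge t\}$ at a time $j\le n_0$. The last visit of such an orbit to $E_{b,y}$ up to time $j$ also has $N_y^b\ge t$. Hence $\pi(E_{b,y}\cap\{N_y^b\ge t\})\ge cF(b,y)/(n_0+1)$, and so $t\le C\pi(M_y)/F(b,y)$.

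By Lemma \ref{flux}, we may thus apply Lemma \ref{main}(d) with $t_y=Ce^{-S_y}R(y,b)$. If $|x-y|=j$, then $t_y\le(j+1)^{1/\theta}e^{2D\e_0j}t_x$. This proves \eqref{G} for small $\e_0$.

On $M_y\cap\{\tau_a<\infty,\,N_y^a\le t\}$ the map $z_0\mapsto z_{\tau_a}$ is at most $t$-to-one. Therefore
\[
\pi_y(\tau_a<\tau_b)\le\pi_y(N_y^b>t)+t\,\frac{\pi(M_a)}{\pi(M_y)}\le\frac Ct\,e^{-S_y}R(y,b)+Cte^{S_y-S_a}.
\]
Optimizing in $t$ and using Lemma \ref{main}(b) gives \eqref{ruin}.\qed

\begin{lemma}\label{expo}
Suppose that $x_n\to+\infty$ $\pi$-a.e. Fix $J\ge0$. Let $B:=\bigcup_{|y-m|\le J}M_y$ and $b>m+J$. Let $N$ be the number of visits to $B$ before $\tau_b$, and $G:=\pi(B)/F(m+J,b)$. As $G\to\infty$, the law of $N/G$ tends to the exponential law of mean $1$. The convergence is uniform in $\xi$, $m$, $b$ and in the proper initial law on a cell of index at most $m+J$.
\end{lemma}

\pf By Lemma \ref{flux}, $G\to\infty$ forces $b-m\to\infty$. Fix $k$. By \eqref{G}, the number of visits to $B$ before $\tau_{m+J+k}$ has bounded mean. By Lemma \ref{main}(e), the law of the number of remaining visits depends on the initial law by at most $Ce^{-c\sqrt k}$ in total variation. So for $t>0$, the quantity $\nu(e^{-tN/G})$ takes the same value $\omega$, up to $o(1)$, for all the initial laws $\nu$ in the statement.

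By time reversal, almost every backward orbit from $B$ meets $M_b$. Hence $B$ is tiled by the visits made before $\tau_b$ from $E=E_{b,m+J}$. Along the visits of one such orbit, $N$ decreases by steps of $1$ down to $1$. Thus
\[
\int_Be^{-tN/G}d\pi=\int_E\sum_{j=1}^Ne^{-tj/G}\,d\pi=\frac1{e^{t/G}-1}\int_E(1-e^{-tN/G})\,d\pi .
\]
Dividing by $\pi(B)=G\pi(E)$ gives $\omega=(1-\omega)/t+o(1)$, that is, $\omega\to1/(1+t)$.\qed

From now until the end of Section 3, $\xi$ is random and $0<\k\le2$. Set
\[
h_x:=\max_{y\ge x}(S_y-S_x),\qquad Y_x:=e^{-S_x}R(x,\infty).
\]
For $j\ge0$ let $\mathsf t_j:=\min\{y>0:S_y>j\}$. Let $Q_j$ be the law under which the $\xi_k$ with $0<k\le D\mathsf t_j$ are tilted by $e^{\k\xi_k}$, and the others are not. The tilted walk has positive drift. On $\{h_0>j\}$, the law of $\xi$ has density $e^{-\k S_{\mathsf t_j}}$ with respect to $Q_j$. As the steps are bounded, $\P(h_0>j)$ is comparable to $e^{-\k j}$, and $\P(\cdot\,|h_0>j)$ is comparable to $Q_j$.

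Under $Q_j$, and under $\P$, the number of visits of $S$ to a given unit interval has uniformly bounded moments of all orders. Summing over the unit intervals below $j+1$, we see that $e^{-j}Y_0\one_{\{h_0\le j+1\}}$ has uniformly bounded moments under $Q_j$. Summing over $j$ gives
\begin{equation}\label{Y}
\E[Y_0^{10};h_0\le j]\le Ce^{(10-\k)j},\qquad\P(Y_0>t)\le Ct^{-\k}.
\end{equation}
Now let $b\to\infty$ in Lemma \ref{green}. For almost every $\xi$, \eqref{G} shows that $|x_n|\to\infty$, and \eqref{ruin} that $x_n\to+\infty$, $\pi$-a.e. Given $\xi$, the $L^{10}$ norm of $N_x$ is at most $CY_x$, so
\begin{equation}\label{N}
\P(N_x>t)\le Ct^{-\k}.
\end{equation}
For small $\gamma>0$ we have $\E e^{\gamma S_1}<1$ and $\E Y_0^\gamma<\infty$. Hence \eqref{ruin} gives, for $x\ge0$,
\begin{equation}\label{back}
\P(x_n=x-k\text{ for some }n\ge\tau_x)\le C\,\E\big[(e^{S_x-S_{x-k}}Y_x)^\gamma\big]\le Ce^{-ck}.
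\end{equation}

\begin{lemma}\label{mix}
For $r\ge0$, $k\ge1$ and measurable $f,g$ of modulus at most $1$,
\[
\Big|\E\big[f(N_0,\dots,N_r)\,g\big((N_{r+4k+i})_{i\ge0}\big)\big]-\E f(N_0,\dots,N_r)\;\E g\big((N_{k+i})_{i\ge0}\big)\Big|\le Ce^{-c\sqrt k}.
\]
\end{lemma}

\pf By \eqref{back}, we may count in $f$ only the visits made before $\tau_{r+k}$. Given $\xi$, Lemma \ref{main}(e) with $x=r+3k$ and $b=r+4k$ factorizes the expectation as $\pi_0(f)\,\pi_{r+3k}(g)$, up to $Ce^{-c\sqrt k}$. By \eqref{back} again, we may insert $\one_{\{\tau_{r+2k}=\infty\}}$ in the second factor. For large $k$ the two factors now depend on disjoint sets of coordinates of $\xi$. Independence and stationarity finish the proof.\qed

\begin{lemma}\label{tail}
There is $c_*\in(0,\infty)$ such that, for an interval $I\subset[0,\infty)$ of $n$ integers,
\[
\P\Big(\sum_{x\in I}N_x>t\Big)\sim c_*\,n\,t^{-\k}\qquad(t\to\infty),
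\]
uniformly in $I$ with $\log^2t\le n\le t^{\k/40}$.
\end{lemma}

\pf Let $U:=\sum_IN_x$. Let $\mathcal E_m$ be the event that $m$ is the first maximizer of $h_x$ over $I$, and $\mathcal E_{m,j}:=\mathcal E_m\cap\{j<h_m\le j+1\}$.

\emph{Step 1: only one valley matters.} We claim that, in $L^{10}$ of $\P(\cdot\,|h_m>j)$ and for $J\ge0$,
\begin{equation}\label{far}
\Big\|\one_{\mathcal E_{m,j}}\,e^{-j}\sum_{x\in I,\,|x-m|\ge J}N_x\Big\|_{10}\le C\big(e^{-cJ}+ne^{-\k j/10}\big).
\end{equation}
We may replace $N_x$ by $Y_x$ and work under $Q_j$ shifted to $m$. Let $\mathsf t$ be the first passage of $S$ above $S_m+j$ after $m$. On $\mathcal E_{m,j}$ we have $S_x\ge S_m$ for all $x\in I$ with $x<\mathsf t$, and for these $x$,
\[
Y_x\le Ce^{S_m-S_x}Y_m+Ce^{-S_x}R(x,m)\one_{\{x<m\}} .
\]
The $L^{20}$ norm of $(e^{S_m-S_x}\wedge1)\one_{\{x<\mathsf t\}}$ is at most $Ce^{-c|x-m|}$, and that of $e^{-j}Y_m\one_{\{h_m\le j+1\}}$ is bounded. This accounts for the term $e^{-cJ}$. The remaining terms are $e^{-S_x}R(x,m)$ for $x<m$ and $Y_x$ for $x\ge\mathsf t$. They involve only untilted steps, with a rise of at most $j+1$. By \eqref{Y} each has $L^{10}$ norm at most $Ce^{j-\k j/10}$. (For $x<m$, continue the walk after $m$ by an independent one, which stays below $S_m$ with positive probability.) This proves \eqref{far}.

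By \eqref{Y} and Markov's inequality, $\P(U>t,\ \max_Ih_x\le\frac12\log t+1)\le C(nt^{-1/2})^{10}=o(t^{-\k})$. For $j\ge\frac12\log t$, \eqref{far} with $J=0$ gives $\P(U>t,\mathcal E_{m,j})\le Ce^{-\k j}(e^j/t)^{10}$. Hence, for $0<\eta\le1$,
\begin{equation}\label{shallow}
\P\big(U>t,\ \max\nolimits_Ih_x\le\log(\eta t)\big)\le\big(C\eta^{10-\k}+o(1)\big)\,nt^{-\k}.
\end{equation}

\emph{Step 2: the shape of the valley.} Fix $\eta$ and let $j=\log(\eta t)$. The sites $m$ within $\log^{3/2}t$ of the ends of $I$ contribute $o(nt^{-\k})$. Take any other $m\in I$ and condition on $h_m>j$. Let $p$ be the first maximizer of $S$ on $[m,\infty)$.

Apply the renewal theorem to the tilted walk. As $j\to\infty$, its overshoot and any fixed number of steps before the passage converge jointly in law, independently of any fixed number of initial steps. After the passage the walk is a fresh untilted one. The density with respect to $Q_j$ is a continuous function of the overshoot. It follows that $e^{\k j}\P(h_m>j)$ has a positive limit, and that under the conditioning
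\[
\big(h_m-j,\ \xi\text{ seen from cell }m,\ \xi\text{ seen from cell }p\big)\law(\mathsf h,\zeta,\zeta').
\]
The potential of $\zeta$ grows linearly on both sides, so its invariant measure has finite mass $\mathsf a$. Next,
\begin{equation}\label{top}
\sum_{y\ge m,\ |y-p|\ge K}e^{\theta(S_y-S_p)}\longrightarrow0\quad\text{in probability as }K\to\infty,\text{ uniformly in }j.
\end{equation}
Indeed, levels far below $S_p$ contribute little by the bound on visits to unit intervals, and the other levels are visited only at a tight distance from $p$.

With conditional probability $1-O(ne^{-\k j})$, no rise larger than $j$ starts in $I$ and uses only untilted steps. So $\one_{\mathcal E_m}$ converges, jointly with the above, to the indicator $\chi$ that $0$ is the first minimizer of the walk $S$ built from $\zeta$. Note that $\P(\chi=1)>0$.

\emph{Step 3: the time spent in the valley.} Fix $J$ and put $a=m+J$, $b=p+\lfloor\sqrt j\rfloor$. For $a<a'<p$ we have $F(a,b)=\pi(E_{b,a'}\cap\{\tau_a<\tau_b\})$. By \eqref{ruin} applied to $\pi(\cdot\,|E_{b,a'})$,
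\[
0\le1-F(a,b)/F(a',b)\le C\big(e^{-S_p}R(a,a')\big)^{1/16}.
\]
The same holds on the right of $p$. By \eqref{top}, $F(a,b)/F(p-K,p+K)\to1$ in probability as $t\to\infty$ and then $K\to\infty$. The quantity $e^{S_p}F(p-K,p+K)$ is a continuous function of $\xi$ seen from $p$, because almost every orbit leaves these cells in finite time. Therefore $e^{S_p}F(a,b)$ converges, jointly with the variables of Step 2, to the decreasing limit $\mathsf f$ of the fluxes $F(-K,K)$ of $\zeta'$. By Lemma \ref{flux} and \eqref{top}, $\mathsf f>0$.

By \eqref{ruin} and \eqref{top}, the probability of a return to $M_p$ after $\tau_b$ tends to $0$. So Lemma \ref{expo} gives the limit law of $e^{-h_m}\sum_{|x-m|\le J}N_x$. Letting $J\to\infty$ with the help of \eqref{far}, we obtain
\[
\one_{\mathcal E_m}\,U/t\ \law\ \chi\,\eta\,e^{\mathsf h}\,\mathsf e\,\mathsf a/\mathsf f ,
\]
where $\mathsf e$ is an independent exponential variable. The limit has no atom at $1$, and exceeds $1$ with positive probability. Summing over $m$,
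\[
\P\big(U>t,\ \max\nolimits_Ih_x>\log(\eta t)\big)\sim c_\eta\,nt^{-\k},\qquad 0<c_\eta<\infty .
\]
By \eqref{shallow}, $c_\eta$ increases to a finite limit $c_*$ as $\eta\downarrow0$, and the lemma follows.\qed

\section{Proof of Theorems \ref{T1} and \ref{T2}}

Since $\tau_{\lfloor r/D\rfloor-2}\le H(r)\le\tau_{\lfloor r/D\rfloor+2}$, it suffices to prove both theorems for $\tau_r$, with $c_*$ in place of $c_0$. Then $c_0=c_*/D$.

Let $\Sigma_r:=\sum_{0\le x<r}N_x$. The time spent in negative cells is almost surely finite. By Lemma \ref{main}(a,b) and stationarity, the time spent to the left of $r$ after $\tau_r$ is then tight. So $\tau_r-\Sigma_r$ is tight. By \eqref{back} and the Borel--Cantelli lemma we also have, almost surely for large $r$,
\[
\Sigma_{r-\lceil\log^2r\rceil}\le\tau_r\le\Sigma_r+O(1).
\]
We may therefore work with $\Sigma_r$.

Put $k:=\lceil\log^3r\rceil$. Cut $[4k,r)$ alternately into long blocks of $k^2$ sites and short blocks of $4k$ sites. This leaves out $O(k^2)$ sites of $[0,r)$, which are negligible for Theorem \ref{T1} by \eqref{N}. Consider one of the two families. It consists of $m$ blocks of length $n$, with $mn/r\to\alpha$, where $\alpha=1$ for long blocks and $\alpha=0$ for short ones. By Lemma \ref{mix}, the Fourier and Laplace transforms of its total differ by at most $Cre^{-c\sqrt k}=o(r^{-1})$ from those of a sum of $m$ independent copies of $U:=\sum_{k\le x<k+n}N_x$. With $t_0:=n^{40/\k}$, which is a power of $\log r$, Lemma \ref{tail} and \eqref{N} give
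\begin{equation}\label{U}
\P(U>t)\sim c_*nt^{-\k}\ \text{ uniformly on }[t_0,r^{2/\k}],\qquad\P(U>t)\le Cn^{1+\k}t^{-\k}\ \text{ for all }t.
\end{equation}

\pf[ of Theorem \ref{T1}] We use the classical criteria for triangular arrays (Feller (1971), Chapter XVII). First let $\k<2$ and $u=r^{1/\k}$. By \eqref{U}, for $y,\eta>0$,
\[
m\,\P(U>yu)\to\alpha c_*y^{-\k},\qquad\limsup_{r\to\infty}\,mu^{-2}\,\E[U^2;U\le\eta u]\le C\eta^{2-\k}.
\]
Centre each total by $m\E[U;U\le u]$ and divide by $u$. The total of the long blocks converges to the stable law with L\'evy measure $c_*\k y^{-\k-1}dy$ and jumps below $1$ compensated. That of the short blocks tends to $0$. It remains to identify the centring.

If $\k<1$, \eqref{U} gives $mu^{-1}\E[U;U\le u]\to\alpha c_*\k/(1-\k)$, which removes the compensation. If $\k=1$, \eqref{N} gives $\E[U\wedge t_0]\le Cn\log t_0$, so $\E[U;U\le r]\sim c_*n\log r$ by \eqref{U}. If $\k>1$, \eqref{U} gives $mu^{-1}\E[U;U>u]\to\alpha c_*\k/(\k-1)$, so centring by the mean leads to the centred stable law. Moreover, for $1<\k\le2$ the $N_x$ are bounded in $L^p$ for some $p>1$. Lemma \ref{mix} with $f=1$ then gives $|\E N_x-\E N_y|\le Ce^{-c\sqrt x}$ for $y\ge x$. Hence $\E\Sigma_r=wr+O(1)$ for some $w\in[1,\infty)$, and $v=D/w$.

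Now let $\k=2$ and $u=\sqrt{r\log r}$. By \eqref{U}, $m\P(U>\eta u)\to0$ and $m\E[U;U>u]=o(u)$. Since $\E U\le Cn=o(t_0)$, \eqref{U} also gives
\[
\E[(U-\E U)^2;\,t_0<U\le u]\sim2c_*n\log u\sim c_*n\log r .
\]
On $\{U\le t_0\}$, $U$ equals $\bar U:=\sum_{k\le x<k+n}(N_x\wedge t_0)$, and $|\E U-\E\bar U|\le Cn/t_0$. By \eqref{N} and Lemma \ref{mix}, the covariance of $N_x\wedge t_0$ and $N_y\wedge t_0$ is at most $C\min(\log t_0,\,t_0^2e^{-c\sqrt{|x-y|}})$. Thus
\[
\E[(U-\E U)^2;\,U\le t_0]\le Cn\log^3t_0=o(n\log r).
\]
The centred totals divided by $u$ therefore converge to $\mathcal N(0,\alpha c_*)$.\qed

\pf[ of Theorem \ref{T2}] Let $u_x:=[xa(x)]^{1/\k}$. Convergence of the series in \eqref{test} is unchanged if $a(x)$ is replaced by $a(Cx)$. Suppose that it converges. By \eqref{N}, $\sum_x\E[1\wedge(N_x/u_x)]\le C\sum_xu_x^{-\k}<\infty$. So $\sum_xN_x/u_x<\infty$ almost surely, and $\Sigma_r/u_r\to0$ by Kronecker's lemma.

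Suppose that the series diverges. Let $0=e_0<e_1<\cdots$ be the strict descending ladder epochs of $S$. Let $p_i$ maximize $S$ on $[e_i,e_{i+1}]$, and $\hat h_i:=S_{p_i}-S_{e_i}$. The $\hat h_i$ are i.i.d. Also $\P(\hat h_0>j)\ge ce^{-\k j}$, because the tilted walk stays nonnegative with positive probability. As $e_i/i$ converges to a finite constant, the Borel--Cantelli lemma gives $\limsup_ie^{\hat h_i}/u_{e_{i+1}}=\infty$ almost surely. By invariance of $\pi$,
\[
\pi_{e_i}(\tau_{p_i}\le t)\le t\,\pi(M_{p_i})/\pi(M_{e_i})\le Cte^{-\hat h_i}\qquad(p_i\ne e_i).
\]
Given $\xi$, Lemma \ref{main}(a,b) then bounds the probability of $\{\tau_{p_i}\le\d e^{\hat h_i}\}$ by $C\d^{1/8}$. Along a sufficiently sparse subsequence of $i$, this yields $\tau_{p_i}/u_{p_i}\to\infty$ almost surely. So \eqref{test} holds.

We turn to \eqref{lil}. Put $L=\log\log r$, $\phi(r)=r^{1/\k}L^{1-1/\k}$ and $\beta=c_*\Gamma(1-\k)$. For $t>0$ and $\lambda=tL/\phi(r)$, \eqref{U} gives $1-\E e^{-\lambda U}\sim\beta n\lambda^\k$. So the total $\Sigma'_r$ of the long blocks satisfies
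\[
L^{-1}\log\E\exp\big(-tL\,\Sigma'_r/\phi(r)\big)\to-\beta t^\k .
\]
The limit is differentiable on $(0,\infty)$. The G\"artner--Ellis argument (Chebyshev's inequality and exponential tilting) gives, for $y>0$,
\[
\P(\Sigma_r'\le y\phi(r))=(\log r)^{-\mathcal I(y)+o(1)},\qquad\mathcal I(y):=\sup_{t>0}(\beta t^\k-ty)=(y_0/y)^{\k/(1-\k)},
\]
where $y_0:=\k(1-\k)^{1/\k-1}\beta^{1/\k}$. There are $O(r/k)$ sites outside the long blocks. By \eqref{N}, for fixed $\d>0$,
\[
\P(\Sigma_r-\Sigma_r'>\d\phi(r))\le C(r/k)(\d\phi(r))^{-\k}=(\log r)^{-3+o(1)}.
\]
Hence $\P(\Sigma_r\le y\phi(r))=(\log r)^{-\mathcal I(y)+o(1)}$ for $y$ near $y_0$.

If $y<y_0$, these probabilities are summable along $r_j=\lfloor\exp(j^{1-\d})\rfloor$ for small $\d$. Since $r_{j+1}/r_j\to1$, we get $\liminf\Sigma_r/\phi(r)\ge y_0$.

If $y>y_0$, take $r_j=\lfloor\exp(j^{1+\d})\rfloor$ and $\mathcal A_j:=\{\Sigma_{r_j}-\Sigma_{2r_{j-1}}\le y\phi(r_j)\}$. For small $\d$, $\sum\P(\mathcal A_j)=\infty$. By Lemma \ref{mix}, the covariances of distinct $\mathcal A_j$ are absolutely summable. So infinitely many $\mathcal A_j$ occur, almost surely. Finally, \eqref{test} with $a(r)=\log^2(r+2)$ gives $\Sigma_{2r_{j-1}}=o(\phi(r_j))$. This proves \eqref{lil}.\qed

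\section{Proof of Lemma \ref{main}}

The lines $\varphi=\pm(\frac\pi2-k^{-2})$, $k\ge k_0$, cut $M$ into \emph{strips}. On each strip, the logarithm of the density $\varpi:=e^{-V}\cos\varphi$ is $\frac13$-H\"older, with a uniform constant.

A flight that starts or ends in $M_x$ feels the field only for $q_1\in[D(x-1),D(x+2)]$. Cut the field off smoothly outside this interval and repeat it with period $5D$. We get a periodic force which is small in $C^1$, preserves $|p|$, and has finite horizon. So the estimates for \emph{one} iterate in Demers and Zhang (2013) (Section 2.3\,B and conditions (H1)--(H4); see also Chernov (2001)) hold for $T$, uniformly in $x$ and $\xi$. We recall them.

A \emph{stable curve} is a $C^2$ curve in one strip, with curvature below a fixed constant, tangent to a fixed continuous field of cones with slopes in $[-C,-1/C]$. Lengths are measured in a fixed continuous norm, equivalent to the Euclidean one. There are $\Lambda>1$ and $\vartheta_0<1$ such that, for every stable curve $\gamma$:
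\begin{itemize}
\item[(P1)] $T^{-1}\gamma$, cut at discontinuities and at boundaries of strips, consists of stable curves $\gamma_i$, and $T$ contracts each of them by a factor at least $\Lambda$;
\item[(P2)] if $\gamma$ is short enough, the suprema of the Jacobians of $T$ along the $\gamma_i$ add up to at most $\vartheta_0$;
\item[(P3)] the logarithm of the Euclidean Jacobian of $T$ along $\gamma_i$ is $\frac13$-H\"older, with a uniform constant.
\end{itemize}
Time reversal defines \emph{unstable curves} and their norm, with the same properties for their forward images. By continuity of the cones, finitely many horizontal and vertical lines cut each cell into rectangles, on each of which both cones contain a constant direction.

A \emph{standard pair} $\ell$ is a probability measure on an unstable curve $W$ of length $|W|\le\d_0$, whose density has a $\frac13$-H\"older logarithm with constant at most $C_1$. Its \emph{size} is $Z(\ell):=1/|W|$. We take $C_1$ large and then $\d_0<1$ small. Cut $TW$ as in (P1), and cut pieces longer than $\d_0$ into pieces of length in $[\d_0/2,\d_0]$. By (P1) and (P3), the image of $\ell$ becomes a mixture of standard pairs. Iterating, we obtain a Markov chain $(\ell_n)$ such that, given $\ell_0,\dots,\ell_n$, the point $z_n$ has law $\ell_n$. Write $Z_n=Z(\ell_n)$, and $E_\ell$ for the expectation when $\ell_0=\ell$.

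Densities are nearly constant on short curves, so (P2) gives $E_\ell Z_1\le\vartheta Z(\ell)+C$ with $\vartheta<1$. Fix $\lambda\in(\vartheta,1)$ and $\bar Z=C/(\lambda-\vartheta)$. Call $\ell$ \emph{long} if $Z(\ell)\le\bar Z$, and let $\sigma$ be the first $n\ge1$ with $\ell_n$ long. Then $E_\ell Z_1\le\lambda\max(Z(\ell),\bar Z)$, whence
\begin{equation}\label{drift}
\ell(\sigma\ge n)\le E_\ell[Z_n;\sigma\ge n]\le\lambda^n\max(Z(\ell),\bar Z).
\end{equation}
The $k$-th strip has width of order $k^{-3}$ and $\pi_x$-mass $O(k^{-5})$. Foliating by parallel segments, we see that $\pi_x$ is a mixture of standard pairs with bounded mean size.

Let $\mathcal S$ consist of $\partial M$, the boundaries of the strips and rectangles, and the points whose next collision is tangential. Let $\rho(z)$ be the distance from $z$ to $\mathcal S$. We have
\begin{equation}\label{sing}
\ell\big(\rho(z_n)<\d\big)\le CZ(\ell)\,\d\qquad(n\ge0,\ \d>0).
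\end{equation}
Since $E_\ell Z_n\le CZ(\ell)$, it is enough to check this for $n=0$. For the lines it follows from transversality, as $W$ lies in one strip. For tangencies, consider one of the boundedly many scatterers within reach, and a nearly tangent flight. Let $g$ be the minimal signed distance from this flight to the scatterer, other scatterers being ignored. Without field, $|dg|=|\cos\varphi\,ds+t(\mathcal K\,ds+d\varphi)|$, where $t\ge c$ is the flight length and $\mathcal K$ is the curvature at departure. So $|dg|$ is bounded above, and bounded below along unstable curves. Both bounds persist for small fields. Hence $\{|g|\le C\d\}$ meets $W$ in length $O(\d)$, which proves \eqref{sing}.

We need three more lemmas. We first deduce Lemma \ref{main} from them, and prove them afterwards.

\begin{lemma}\label{trans}
Let $\ell$ be a standard pair on $M_x$, and let $\ell^h$ be its translate by a vector $h$ in the coordinates $(s,\varphi)$. For every itinerary event $A$,
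\[
|\ell^h(A)-\ell(A)|\le CZ(\ell)|h|^{1/3},\qquad\ell(A)\le CZ(\ell)\pi_x(A)^{1/8}.
\]
\end{lemma}

\begin{lemma}\label{arr}
For small $\e_0$, almost every orbit leaves every finite union of cells. There is $K$ such that $E_\ell[Z_{\tau_b};\tau_b<\infty]\le\lambda^{|x-b|}Z(\ell)+K$ for every standard pair $\ell$ on $M_x$ and every $b$.
\end{lemma}

Say that $w$ \emph{shadows} $z$ if, for all $k\ge0$, $T^kw$ and $T^kz$ lie on the same scatterer, at distance at most $\Lambda^{-k}$. Such points have the same itinerary.

\begin{lemma}\label{harn}
For every $Z_*$ there are $n_0$ and $c>0$ such that the following holds for small $\e_0$. Let $|x-y|\le1$, and let $A\subset M_y$ be a Borel set with $\pi_y(A)\ge\frac12$. Let $B$ be a Borel set containing all points that shadow a point of $M_x\cap\bigcup_{j\le n_0}T^{-j}A$. Then $\ell(B)\ge c$ for every standard pair $\ell$ on $M_x$ with $Z(\ell)\le Z_*$.
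\end{lemma}

\pf[ of Lemma \ref{main}] Increase $K$ so that it exceeds $\bar Z$ and the mean size of every $\pi_x$. Put $K_*:=3K/(1-\lambda)$. Call a measure on a cell \emph{proper} if it is a limit in total variation of mixtures of standard pairs with mean size at most $K_*$. It is enough to treat such mixtures. Then (b) follows from Lemma \ref{trans}, and (c) follows from Lemma \ref{harn} with $Z_*=2K_*$.

\emph{Part (a).} In view of Lemma \ref{arr}, only $\pi(\cdot\,|E_{a,x})$ with $a\ne x$ needs an argument. This measure depends on finitely many $\xi_k$. Changing the others, we may assume that $\pi$ is finite, and we normalize it. Start the chain from $\pi$. Let $\sigma_1<\sigma_2<\cdots$ be the times of the first visit to $M_x$ after each new visit to $M_a$, and let $m_n$ be the mean number of them up to time $n$. With at most one exception, these are the times $i\ge0$ at which $z_i\in E_{a,x}$. By invariance,
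\[
E\sum_k\one_{\{\sigma_k\le n,\ z_{\sigma_k}\in B\}}=n\,\pi(E_{a,x}\cap B)+O(1),
\]
uniformly in $B$. The left side divided by $m_n$ is thus a mixture of the pairs $\ell_{\sigma_k}$, and it converges to $\pi(\cdot\,|E_{a,x})$ in total variation. Let $s_n:=E\sum_kZ_{\sigma_k}\one_{\{\sigma_k\le n\}}<\infty$. Lemma \ref{arr}, applied from $x$ to $a$ and back, gives $s_n\le\lambda s_n+2Km_n+O(1)$. So the mean size $s_n/m_n$ is at most $K_*$ for large $n$.

\emph{Part (d).} Let $G_y$ be the number of times $n<\tau_b$ at which $\ell_n$ is long and lies on $M_y$. By Lemma \ref{harn}, from each such time there are, with probability at least $c$, at most $t_y+n_0$ visits to $M_y$ before $\tau_b$. Hence $\nu(G_y\ge i)\le Ce^{-ci/t_y}$. Between such a time and the next long time, the orbit visits $M_x$ at most $\sigma\one_{\{\sigma>|x-y|\}}$ times. By \eqref{drift}, this number has conditional $L^{10}$ norm at most $Ce^{-c|x-y|}$. The time before the first long time is bounded in $L^{10}$. Minkowski's inequality gives
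\[
\|N_x^b\|_{10}\le C+C\sum_ye^{-c|x-y|}\sum_{i\ge1}\nu(G_y\ge i)^{1/10}\le C\sum_ye^{-c|x-y|}t_y .
\]

\emph{Part (e).} For $x\le b$, let $I(x)$ be the smallest closed interval containing $\nu(A)$ for all proper $\nu$ on $M_x$. By (a), $I(x-1)\subset I(x)$. We claim that, for large $k$,
\begin{equation}\label{contr}
|I(x-2k)|\le(1-c)|I(x)|+Ce^{-ck}.
\end{equation}
Let $d=e^{-\alpha k}$, where $\alpha>0$ and $e^\alpha\max(\lambda,\Lambda^{-1})<1$. For $z\in M_{x-k}$, let $f_0(z)$ be the proportion of the square $z+[0,d]^2$ that lies in $A$. Let $f(z)$ be the point of $I(x)$ closest to $f_0(z)$. On each scatterer, $f$ is $C/d$-Lipschitz.

If $\rho(z)>2d$, the uniform law on the square is a mixture of standard pairs with mean size at most $C/d$. By Lemma \ref{arr} its image at time $\tau_x$ is proper, so $f(z)=f_0(z)$. Lemma \ref{trans} and \eqref{sing} now give $\nu(f)=\nu(A)+O(d^{1/3})$ for every proper $\nu$ on $M_{x-k}$. Define $g:=f(z_{\tau_{x-k}})$ on $M_{x-2k}$. Then $g$ takes values in $I(x)$, and
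\[
\nu(A)=\nu(g)+O(d^{1/3})\quad\text{for every proper $\nu$ on }M_{x-2k}.
\]
Let $\mu$ be the midpoint of $I(x)$. Suppose that $\pi_{x-2k}(g\ge\mu)\ge\frac12$; the other case is symmetric. For $k>n_0$, the value of $g$ is the same at any two visits to $M_{x-2k}$ within $n_0$ steps. It changes by at most $C\Lambda^{-k}/d$ under shadowing. By Lemma \ref{harn}, $\nu(g\ge\mu-C\Lambda^{-k}/d)\ge c$ for every proper $\nu$. So $\nu(g)\ge\min I(x)+\frac c2|I(x)|-C\Lambda^{-k}/d$, and \eqref{contr} follows.

Now take $x,b$ as in (e), and $x'=\lfloor(x+b)/2\rfloor$. Iterating \eqref{contr} with $k$ of order $\sqrt{b-x}$ gives $|I(x')|\le Ce^{-c\sqrt{b-x}}$. We have $\pi_x(A)\in I(x')$. By Lemma \ref{arr}, also $\ell_{\tau_x}(A)\in I(x')$, unless $Z_{\tau_x}>K\lambda^{x-x'}$. This exception has probability at most $C\lambda^{x'-x}$. The Markov property at $\tau_x$ gives (e).\qed

It remains to prove Lemmas \ref{trans}--\ref{harn}.

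\pf[ of Lemma \ref{trans}] For small $\d>0$ put
\[
\mathcal G_\d:=\{z:\rho(T^kz)\ge\d\Lambda^{-k}\text{ for all }k\ge0\}.
\]
By \eqref{sing}, $\ell(\mathcal G_\d^c)\le CZ(\ell)\d$. Let $W,W'$ be translates of unstable curves of length at most $\d_0$. Say that $z$ is \emph{$\d$-facing} $W'$ if it is within $c_2\d$ of a point of $W'$ that lies at distance at least $\d$ from both ends. For a small constant $c_2$, we first prove:
\begin{itemize}
\item[$(*)$] Let $\Gamma\subset W\cap\mathcal G_\d$ be a Borel set of points $\d$-facing $W'$. There is $\Gamma'\subset W'\cap\mathcal G_{\d/2}$, of length at least $c|\Gamma|$, each point of which shadows a point of $\Gamma$.
\end{itemize}

By inner regularity we may assume that $\Gamma$ is compact. On each rectangle, choose a linear function $\chi$ with unit gradient whose level lines have a stable direction. Fix $n$ and $z\in\Gamma$. Let $\gamma_n$ be the level segment of $\chi$ with centre $T^nz$ and half-length $c_3\d\Lambda^{-n}$. The map $T$ is smooth on the open ball of centre $T^kz$ and radius $\d\Lambda^{-k}$. By (P1) and backward induction, there are stable curves $\gamma_k\subset T^{-1}\gamma_{k+1}$ with centre $T^kz$ and half-length $c_3\d\Lambda^{-k}$. For small $c_3$, $\gamma_k$ stays within $\d\Lambda^{-k}/2$ of $T^kz$.

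If $c_2$ is small, $\gamma_0$ crosses $W'$ at a point $\Theta_n(z)$. The curves $\gamma_0$ are level curves of $\Phi:=\chi\circ T^n$. Two of them that meet form one decreasing curve, which crosses $W$ only once. So $\Theta_n$ is injective. Near each point it extends to a smooth map preserving $\Phi$. Invariance of $\pi$ and the coarea formula give
\[
|\nabla\Phi|=\frac{\varpi}{(\varpi\circ T^n)\,J_n},
\]
where $J_n$ is the Euclidean Jacobian of $T^n$ along the level curve. By (P1), (P3) and the regularity of $\varpi$, the right side varies along $\gamma_0$ by a factor $1+O(\d^{1/3})$. So the Jacobian of $\Theta_n$ is $(1+O(\d^{1/3}))\sin\beta/\sin\beta'$, where $\beta$ and $\beta'$ are the angles that $\gamma_0$ makes with $W$ and $W'$. In particular $|\Theta_n\Gamma|\ge c|\Gamma|$.

The set $\Gamma':=\limsup_n\Theta_n\Gamma$ has length at least $c|\Gamma|$. If $w\in\Gamma'$, then $w=\Theta_n(z^{(n)})$ along a subsequence on which $z^{(n)}\to z\in\Gamma$. Each $T^k$ is continuous at $z$. Hence $T^kw$ is within $\d\Lambda^{-k}/2$ of $T^kz$ for all $k$. This proves $(*)$.

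Now let $W$ carry $\ell$, let $W'=W+h$ with $h$ small, and take $\d=|h|/c_2$. All points of $W$ at distance at least $\d$ from its ends are $\d$-facing $W'$. Curvatures are bounded, so $\beta'=\beta+O(\d)$. The density of $\ell^h$ at $\Theta_n(z)$ is $1+O(\d^{1/3})$ times that of $\ell$ at $z$. The same argument, with the measures $\ell$ and $\ell^h$, therefore gives
\[
\ell^h(A)\ge(1-C\d^{1/3})\big(\ell(A)-CZ(\ell)\d\big).
\]
Applying this also to the complement of $A$ proves the first inequality of the lemma.

The average of $\ell^h$ over $h\in[0,d]^2$ has density at most $CZ(\ell)/d$. The area of $A\cap M_x$ is at most $C\pi_x(A)^{1/2}$. So $\ell(A)\le CZ(\ell)(d^{1/3}+\pi_x(A)^{1/2}/d)$. Optimizing in $d$ proves the second inequality.\qed

\pf[ of Lemma \ref{arr}] Without field, $x_n$ satisfies a nondegenerate invariance principle (Bunimovich and Sinai (1981), Bunimovich, Sinai and Chernov (1991)). So $\pi_y(\max_{n\le L^3}x_n<y+2L)$ tends to $0$ as $L\to\infty$. For fixed $L$, this probability is continuous in $\xi$. By Lemma \ref{trans}, if $L$ is large and then $\e_0$ is small, the same event has probability at most $\frac14$ under every long pair on $M_y$. By \eqref{drift}, the probability of a gap longer than $L$ between long times, starting by time $L^3$, is at most $(L^3+1)\bar Z\lambda^L\le\frac14$.

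So from a long pair on $M_y$, with probability at least $\frac12$, the chain reaches within $2L^3$ steps a long pair on a cell of index at least $y+L$. The same holds towards the left. This proves the first assertion.

Let $j=|y-b|\ge1$. Iterating, $M_b$ is reached within $2L^3\lceil j/L\rceil$ steps with probability at least $2^{-\lceil j/L\rceil}$. Hence, from any start, the mean number of long times on $M_y$ before $\tau_b$ is at most $C_L\,j\,2^{j/L}$. We fix $L$ so large that also $2^{1/L}\lambda<1$.

Decompose at the last long time before $\tau_b$. By \eqref{drift}, the orbits that have such a time contribute to $E_\ell[Z_{\tau_b};\tau_b<\infty]$ at most
\[
K:=2\sum_{j\ge1}C_L\,j\,2^{j/L}\sum_{n\ge j}\lambda^n\bar Z<\infty .
\]
Until the first long time, $\lambda^{-n}Z_n$ is a supermartingale, and $\tau_b\ge|x-b|$. So the other orbits contribute at most $\lambda^{|x-b|}Z(\ell)$.\qed

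\pf[ of Lemma \ref{harn}] Write $T_0$ and $\mathcal G^0_\d$ for the objects without field. Let $W$ carry $\ell$, and let $W_1$ be its middle third. Fix $\d$, depending only on $Z_*$, so small that a set of positive length in $W_1$ lies in $\mathcal G_\d^0$ and at distance at least $\d$ from the ends of $W_1$.

Apply $(*)$ without field, from $W_1$ to its vertical translates by at most $c_2\d/8$. The union of these translates meets $\mathcal G^0_{\d/2}$ in positive area. Fix a periodic grid of boxes of diameter at most $c_2\d/8$. Then some box $Q$ meets $\mathcal G^0_{\d/2}$ in positive area, and all its points are $(\d/4)$-facing $W$. Up to periodicity there are finitely many boxes.

The periodic Lorentz gas with finite horizon is conservative and ergodic (Sim\'anyi (1989), Schmidt (1998), Conze (1999)), and so is its quotient $T_0$. Hence there is $n_0$, depending only on $\d$, such that $\bigcup_{j\le n_0}T_0^j(Q\cap\mathcal G^0_{\d/2})$ covers nine tenths of the invariant measure of $M_y$.

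This persists for a weak field. Let $w=T_0^jz$ with $z\in\mathcal G^0_{\d/2}$ interior to $Q$, and fix $m$. By continuity, for small $\e_0$ the point $T^{-j}w$ lies in $Q$ and satisfies the first $m$ conditions defining $\mathcal G_{\d/4}$. By \eqref{sing}, the points that violate a later condition have $\pi_x$-measure at most $C\Lambda^{-m}$. Taking $m$ large and then $\e_0$ small, we obtain
\[
\pi_y\Big(\bigcup_{j\le n_0}T^j(Q\cap\mathcal G_{\d/4})\Big)\ge\frac34 .
\]
Since $\pi_y(A)\ge\frac12$ and $\pi$ is invariant, the set $Q\cap\mathcal G_{\d/4}\cap\bigcup_{j\le n_0}T^{-j}A$ has area at least $c$. It therefore meets some segment of unstable direction in length at least $c$. Applying $(*)$ from this segment to $W$ gives $\ell(B)\ge c$.\qed

\bigskip\noindent{\bf References}

{\small\parindent=0pt\parskip=3pt

Aimino, R. and Liverani, C. (2020), Deterministic walks in random environment. {\it Ann. Probab.} {\bf 48}, 2212--2257.

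Bunimovich, L. A. and Sinai, Ya. G. (1981), Statistical properties of Lorentz gas with periodic configuration of scatterers. {\it Comm. Math. Phys.} {\bf 78}, 479--497.

Bunimovich, L. A., Sinai, Ya. G. and Chernov, N. I. (1991), Statistical properties of two-dimensional hyperbolic billiards. {\it Russian Math. Surveys} {\bf 46}, 47--106.

Canestrari, G. and Lenci, M. (2026), K-mixing for aperiodic Lorentz gases. arXiv:2607.24498.

Chernov, N. (2001), Sinai billiards under small external forces. {\it Ann. Henri Poincar\'e} {\bf 2}, 197--236.

Chernov, N. and Dolgopyat, D. (2009), Brownian Brownian motion I. {\it Mem. Amer. Math. Soc.} {\bf 198}.

Chernov, N., Eyink, G., Lebowitz, J. and Sinai, Ya. G. (1993), Steady-state electrical conduction in the periodic Lorentz gas. {\it Comm. Math. Phys.} {\bf 154}, 569--601.

Chernov, N. and Markarian, R. (2006), {\it Chaotic Billiards}. Amer. Math. Soc., Providence.

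Conze, J.-P. (1999), Sur un crit\`ere de r\'ecurrence en dimension 2 pour les marches stationnaires, applications. {\it Ergodic Theory Dynam. Systems} {\bf 19}, 1233--1245.

Cristadoro, G., Lenci, M. and Seri, M. (2010), Recurrence for quenched random Lorentz tubes. {\it Chaos} {\bf 20}, 023115.

Demers, M. and Liverani, C. (2026), Recent progress in the application of transfer operators to dispersing billiards. arXiv:2606.10155.

Demers, M. and Zhang, H.-K. (2013), A functional analytic approach to perturbations of the Lorentz gas. {\it Comm. Math. Phys.} {\bf 324}, 767--830. arXiv:1210.1261.

Devulder, A. (2005), Almost sure asymptotics for a diffusion process in a drifted Brownian potential. arXiv preprint.

Dolgopyat, D. and Karagulyan, D. (2020), Dynamical random walk on the integers with a drift. arXiv:2008.03816.

Enriquez, N., Sabot, C. and Zindy, O. (2009), Limit laws for transient random walks in random environment on $\Z$. {\it Ann. Inst. Fourier} {\bf 59}, 2469--2508.

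Feller, W. (1971), {\it An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley, New York.

Hirata, M., Saussol, B. and Vaienti, S. (1999), Statistics of return times: a general framework and new applications. {\it Comm. Math. Phys.} {\bf 206}, 33--55.

Hu, Y., Shi, Z. and Yor, M. (1999), Rates of convergence of diffusions with drifted Brownian potentials. {\it Trans. Amer. Math. Soc.} {\bf 351}, 3915--3934.

Kawazu, K. and Tanaka, H. (1997), A diffusion process in a Brownian environment with drift. {\it J. Math. Soc. Japan} {\bf 49}, 189--211.

Kesten, H., Kozlov, M. V. and Spitzer, F. (1975), A limit law for random walk in a random environment. {\it Compositio Math.} {\bf 30}, 145--168.

Radons, G. (1996), Suppression of chaotic diffusion by quenched disorder. {\it Phys. Rev. Lett.} {\bf 77}, 4748--4751.

Schmidt, K. (1998), On joint recurrence. {\it C. R. Acad. Sci. Paris S\'er. I} {\bf 327}, 837--842.

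Sim\'anyi, N. (1989), Towards a proof of recurrence for the Lorentz process. {\it Banach Center Publ.} {\bf 23}, 265--276.
}

\end{document}
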